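\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\bE{\mathbb{E}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbf{Z}}
\def\cA{\mathcal{A}}
\def\cC{\mathcal{C}}
\def\cE{\mathcal{E}}
\def\cH{\mathcal{H}}
\def\cL{\mathcal{L}}
\def\cN{\mathcal{N}}
\def\cR{\mathcal{R}}
\def\cS{\mathcal{S}}
\def\k{\kappa}
\def\e{\varepsilon}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\bx}{\boldsymbol{\xi}}

\begin{document}

\title{Optimal rates of Gaussian approximation for the\\
hyperbolic Anderson model with L\'evy colored noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
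\maketitle

\begin{abstract}
\noindent We consider the integral over $[-R,R]$ of the solution to the one-dimensional hyperbolic Anderson model with L\'evy colored noise. For every non-negative symmetric coloration kernel for which the noise is defined, we prove a central limit theorem assuming only that the noise has finite variance. If the L\'evy measure has a moment of order $p\in(2,3]$, then the Fortet-Mourier, 1-Wasserstein and Kolmogorov distances to the normal law are $O(\rho_R+R^{1-p/2})$, where $\rho_R$ is the order of the standard deviation of the spatial mean. Lower bounds show that both terms are needed. For Riesz kernels and square-integrable kernels, the bound also holds in total variation. For the Riesz covariance of order $\alpha$, we find a necessary and sufficient tail condition for each polynomial rate. We also prove a two-sided estimate, which is valid for all L\'evy measures of finite variance if and only if $\alpha\geq 1/3$.
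\end{abstract}

\tableofcontents

\section{Introduction}

The spatial integral of the solution to a stochastic partial differential equation often becomes Gaussian as the domain of integration grows. Huang, Nualart and Viitasaari \cite{HNV20} obtained a {\em Quantitative Central Limit Theorem} (QCLT) of this type for the heat equation with Gaussian white noise. The wave equation with Gaussian colored noise was treated in \cite{DNZ20,NZ22}.

For a noise with jumps, the first QCLT is due to Balan and Zheng \cite{BZ24}, who studied the hyperbolic Anderson model (hAm) with L\'evy white noise. Balan and Stephenson \cite{BS26} extended it to the L\'evy colored noise of \cite{BJ26}. Both articles use the second-order Poincar\'e inequality of Trauthwein \cite{T25}, and need a fourth moment to reach the rate $R^{-1/2}$. For the white noise, Li and Milesis \cite{LM26} recently obtained the classical Berry-Esseen rate in the Kolmogorov distance, using the finite range of dependence of the solution. For the colored noise, this property is lost unless the kernel has compact support. The purpose of this article is to find the correct rate for the colored noise, with no restriction on the range of dependence.

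\medskip

The equation is
\begin{equation}
\label{HAM}
\begin{cases}
\dfrac{\partial^2u}{\partial t^2}(t,x)=\dfrac{\partial^2u}{\partial x^2}(t,x)+u(t,x)\dot X(t,x), \quad t>0,\ x\in\bR,\\[2mm]
u(0,x)=1,\quad \dfrac{\partial u}{\partial t}(0,x)=0 .
\end{cases}
\end{equation}
To describe the noise, let $N$ be a Poisson random measure on $\bR_+\times\bR\times\bR_0$, where $\bR_0=\bR\setminus\{0\}$, with intensity $\fm(dr,dy,dz)=dr\,dy\,\nu(dz)$ and compensated version $\widehat N$. Put
\[
L(dr,dy)=\int_{\bR_0}z\,\widehat N(dr,dy,dz),\qquad X_t(\varphi)=\int_0^t\int_\bR(\varphi*\k)(y)L(dr,dy),\qquad m_p=\int_{\bR_0}|z|^p\nu(dz).
\]
With $G_t=\frac12 1_{(-t,t)}$, the (mild) solution of \eqref{HAM} is the predictable field which satisfies
\begin{equation}
\label{mild}
u(t,x)=1+\int_0^t\int_\bR\big((G_{t-r}(x-\cdot)u(r,\cdot))*\k\big)(y)\,L(dr,dy).
\end{equation}
The following is our only standing hypothesis.

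\medskip
\noindent{\bf Assumption K.} $0<m_2<\infty$, and $\k:\bR\to[0,\infty]$ is a symmetric measurable function, not a.e.\ zero, such that $1_{[-1,1]}*\k\in L^2(\bR)$.
\medskip

The last condition says that $X_t(1_{[-1,1]})$ is well defined. It follows from Assumption A of \cite{BS26}. By the {\em Riesz case} we mean that $\k(x)$ is a positive multiple of $|x|^{\alpha/2-1}$, with $\alpha\in(0,1)$. Then the covariance kernel $f=\k*\k$ is a multiple of $|x|^{\alpha-1}$. In general, we set
\[
\Gamma(R)=\int_{-R}^Rf(x)dx,\qquad \rho_R=\sqrt{\Gamma(R)/R}.
\]
Thus $\rho_R\asymp R^{-1/2}$ if $\k\in L^1(\bR)$, and $\rho_R\asymp R^{-(1-\alpha)/2}$ in the Riesz case.

We fix $t>0$, let $Z\sim N(0,1)$, and define
\[
F_R(t)=\int_{-R}^R\big(u(t,x)-1\big)dx,\qquad \sigma_R^2(t)={\rm Var}(F_R(t)),\qquad d_R={\rm dist}\Big(\frac{F_R(t)}{\sigma_R(t)},Z\Big).
\]
Here ${\rm dist}(A,B)=\sup_h|\bE h(A)-\bE h(B)|$. The supremum is over $\|h\|_\infty+{\rm Lip}(h)\le1$ for the Fortet-Mourier distance $d_{FM}$, over ${\rm Lip}(h)\le 1$ for the 1-Wasserstein distance $d_W$, over indicators of half-lines for the Kolmogorov distance $d_K$, and over indicators of Borel sets for the total variation distance $d_{TV}$.

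{\em In all statements, ${\rm dist}$ is any of $d_{FM},d_W,d_K$. If $\k\in L^2(\bR)$, and in the Riesz case, it may also be $d_{TV}$.}

\medskip

The QCLT of \cite{BS26} assumes that $m_q+m_{2q}<\infty$ for some $q\in(1,2]$. It gives $d_R\les R^{-(1-1/q)}$ if $\k\in L^1(\bR)$. In the Riesz case it also requires $q>\frac2{2-\alpha}$, and gives $d_R\les R^{-\e}$ for $\e<1-\frac1q-\frac\alpha2$. It does not cover other kernels, or $d_{TV}$. Our results are as follows.

\begin{theorem}[Quantitative Central Limit Theorem]
\label{QCLT}
Under Assumption K, we have $\sigma_R(t)/R\asymp\rho_R\to0$ and $d_R\to0$ as $R\to\infty$. If $m_p<\infty$ for some $p\in(2,3]$, then
\[
d_R\les \rho_R+R^{1-p/2}.
\]
\end{theorem}

\begin{theorem}[Lower bounds]
\label{low-th}
Let $p\in(2,3]$.

a) We have $d_R\asymp\rho_R$ in each of the following cases:
\begin{itemize}
\item[(i)] $m_p<\infty$ and $R^{1-p/2}=o(\rho_R)$; in particular, if $m_3<\infty$ and $\k\notin L^1(\bR)$;
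\item[(ii)] $m_3<\infty$ and $\int z^3\nu(dz)\ge0$.
\end{itemize}

b) Suppose that $\k\in L^1(\bR)$, or that we are in the Riesz case. If $d_R=O(R^{1-p/2})$, then $m_q<\infty$ for all $q\in[2,p)$.

c) If $\k\in L^1(\bR)$ and $\nu(|z|>x)\ges x^{-p}$ for $x\ge1$, then $d_R\ges R^{1-p/2}(\log R)^j$ for every $j\geq1$.
\end{theorem}

In the Riesz case we can say more. Let
\[
\Delta_R=\int_{|z|>\sqrt R}z^2\nu(dz)+\frac1R\int_{|z|\le\sqrt R}z^4\nu(dz)+\frac{|\tau_R|}{\sqrt R},\qquad \tau_R=\int_{|z|\le\sqrt R}z^3\nu(dz).
\]

\begin{theorem}[Exact rate in the Riesz case]
\label{riesz-th}
Consider the Riesz case.

a) For every $p\in(2,3-\alpha]$,
\[
d_R=O(R^{1-p/2})\quad\mbox{if and only if}\quad \nu(|z|>x)=O(x^{-p})\ \mbox{ as } x\to\infty.
\]
If $\nu(|z|>x)=o(x^{\alpha-3})$, then $d_R\asymp R^{-(1-\alpha)/2}$. There is no $\nu$ for which $d_R=o(R^{-(1-\alpha)/2})$.

b) Suppose that $\alpha\ge1/3$, or that $m_p<\infty$ for some $p>3-2\alpha$. Then
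\[
d_R+\rho_R\asymp\Delta_R+\rho_R .
\]
If in addition $\tau_R\ge0$ for large $R$ (for instance, if $\nu$ is symmetric or is carried by $(0,\infty)$), then $d_R\asymp\Delta_R+\rho_R$.

c) If $\alpha<1/3$, there is a symmetric $\nu$ with $m_2<\infty$ such that $\limsup_{R\to\infty}d_R/(\Delta_R+\rho_R)=\infty$.
\end{theorem}

The upper bounds are proved in three steps. First, we split off from $F_R(t)$ a linear statistic of the bounded jumps, and show that it can be replaced by an independent normal variable. This costs $O(\rho_R)$ and uses only second moments. The normal variable then smooths the test functions. Second, we replace the L\'evy noise by a Gaussian noise. Third, we treat the Gaussian model, which has moments of all orders.

Several of the tools have known precursors. The first step uses Stein's equation with a parameter, as in the work of Pimentel \cite{P22} and Tudor \cite{Tu23} on asymptotic independence. For $d_K$ we turn a discontinuous term into a Skorohod integral, as in \cite{SZ19,LPY22}. For $d_{TV}$ we differentiate with respect to the jump times or positions, as in \cite{CP90}. The second step is a continuous form of the Lindeberg method for multilinear polynomials \cite{R79,MOO10}; for a fixed Poisson chaos, a comparison of this kind in terms of fourth moments appears in \cite{MZ26}. The third step follows \cite{V20,BBNP12}.

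\begin{remark}
a) If $m_{2q}<\infty$, Theorem \ref{QCLT} gives the exponent $\min(q-1,\frac12)$ for integrable kernels and $\min(q-1,\frac{1-\alpha}2)$ in the Riesz case. This holds for all $q>1$, and $m_q$ may be infinite. In the Riesz case, the condition $m_{3-\alpha}<\infty$ already gives the total variation rate obtained in \cite{DNZ20} for the Gaussian noise, even when $\nu$ is a point mass.

b) Parts a) and b) of Theorem \ref{riesz-th} are analogues of Ibragimov's criterion \cite{I66} and of Hall's two-sided estimate \cite{H82,HB84} for sums of i.i.d.\ variables. By Theorem \ref{low-th}.c), the tail criterion fails for integrable kernels. This failure, like that in Theorem \ref{riesz-th}.c), is caused by products of several large jumps.

c) Some cases remain open. If $\k\in L^1(\bR)$ and $m_3=\infty$, we identify the exponent of the rate, but not its exact order. If $\k\in L^1(\bR)$ and $\int z^3\nu(dz)<0$, the third cumulant may cancel, and we do not claim the lower bound $R^{-1/2}$. In the Riesz case with $\alpha<1/3$, we do not have a formula valid for every $\nu$. Finally, we prove upper bounds in $d_{TV}$ only for the two classes of kernels named above.
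\end{remark}

Section \ref{sec-prelim} collects facts from Malliavin calculus and moment inequalities. In Section \ref{sec-der} we estimate the Malliavin derivatives of the spatial integral. Section \ref{sec-tools} contains two general approximation results, and Section \ref{sec-proofs} contains the proofs of the three theorems. Appendix \ref{appA} deals with Stein's equation.

We write $a\les b$ if $a\le Cb$, and $a\asymp b$ if $a\les b\les a$. The constant may depend on $t,\k,\nu$ and on fixed exponents, but not on $R$. The radius $R$ is always assumed to be large enough. The norm of $L^p(\Omega)$ is $\|\cdot\|_p$, and we abbreviate $\sigma=\sigma_R(t)$ and $F=F_R(t)/\sigma$.

\section{Preliminaries}
\label{sec-prelim}

This section introduces a family of noises which joins the L\'evy noise to a Gaussian one, together with the estimates that we need for it.

\subsection{Malliavin calculus}

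Let $\bZ=[0,t]\times\bR\times\bR_0$, with points $\xi=(r,y,z)$, and let $\cH=L^2(\bZ,\fm)$. Norms and inner products without a subscript are those of $\cH^{\otimes n}$. For $s\in[0,1]$, let $N^s$ be a Poisson random measure with intensity $s\fm$, with $N^1=N$. Let $W$ be an independent Gaussian white noise with intensity $\fm$, and set
\[
M^s=\widehat{N^s}+\sqrt{1-s}\,W.
\]
The multiple integrals $I_n^s$ with respect to $M^s$ are orthogonal for different $n$. If $a\in\cH^{\otimes n}$ is symmetric, then $I_n^s(a)/n!$ is the iterated It\^o integral of $a$, and $\bE|I^s_n(a)|^2=n!\|a\|^2$. Given symmetric kernels $a_n$, we write
\begin{equation}
\label{chaos}
Y_s=\sum_{n\ge0}\frac{I_n^s(a_n)}{n!},\qquad D^j_{\bx}Y_s=\sum_{n\ge0}\frac{I_n^s(a_{n+j}(\bx,\cdot))}{n!},\qquad \cN(Y)^2=\sum_{n\ge1}\frac{n^3\|a_n\|^2}{n!},
\end{equation}
where $\bx=(\xi_1,\dots,\xi_j)$. We omit the index $s$ when $s=1$.

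\medskip

$\bullet$ {\em The case $s=1$} (see \cite{L16}). Here $D_\xi Y=Y(N+\delta_\xi)-Y(N)$, and $D^j$ is the $j$-th iterate of this difference. Lipschitz functions of elements of ${\rm dom}(D)$ belong to ${\rm dom}(D)$. The Skorohod integral $\delta$ satisfies $\bE[Y\delta(V)]=\bE\langle DY,V\rangle$, and $\delta(\eta)=I_1(\eta)$ for $\eta\in\cH$. If $V(\xi)=\sum_n I_n(v_n(\xi,\cdot))/n!$, then $\delta(V)=\sum_nI_{n+1}(v_n)/n!$, so that
\begin{equation}
\label{skor}
\|\delta(V)\|_2^2\le\sum_{n\ge1}\frac{n^2\|v_{n-1}\|^2}{n!}.
\end{equation}
Let $\|\eta\|=1$ and $|\eta|\le1$. The product formula reads
\[
I_1(\eta)I_n(a)=I_{n+1}(\eta\otimes a)+I_n\Big(a\sum_{i=1}^n\eta(\xi_i)\Big)+nI_{n-1}\Big(\int\eta(\xi)a(\xi,\cdot)\fm(d\xi)\Big).
\]
Each of the three terms has $L^2$-norm at most $(n+1)\|I_n(a)\|_2$. By orthogonality,
\begin{equation}
\label{prod}
\bE\big[I_1(\eta)^2\|DY\|^2\big]\le9\,\cN(Y)^2.
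\end{equation}

$\bullet$ {\em The case $s=0$} (see \cite{NP12}). Here $D$ is the Gaussian Malliavin derivative. Let $\cL$ be the Ornstein-Uhlenbeck generator, and let $T(A,B)=\langle DA,-D\cL^{-1}B\rangle$. For Malliavin smooth $A$ and $B$,
\begin{equation}
\label{gauss-facts}
{\rm Cov}(h(A),B)=\bE[h'(A)T(A,B)],\quad {\rm Var}(B)\le\bE\|DB\|^2,\quad \|D^j_{\bx}\cL^{-1}B\|_q\le\|D^j_{\bx}B\|_q .
\end{equation}
The last inequality comes from Mehler's formula. If $\bE A=0$, Theorem 6.1.2 of \cite{NP12} gives
\begin{equation}
\label{smart}
\big|\bE h(A)-\bE h(\|A\|_2Z)\big|\le\tfrac12\|h''\|_\infty\sqrt{{\rm Var}\,T(A,A)}.
\end{equation}

\subsection{Moment inequalities}

Let $p\ge2$, let $E\subset\bR_0$ be a Borel set, and let $H(r,y)$ be predictable. Kunita's inequality \cite[Theorem 4.4.23]{A09}, together with the Burkholder-Davis-Gundy and Minkowski inequalities, gives
\begin{equation}
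\label{kunita}
\Big\|\int z1_E(z)H\,dM^s\Big\|_p\le C_p\,c_{p,s}(E)\bigg\{\Big(\int\|H\|_p^2\,drdy\Big)^{1/2}+\Big(\int\|H\|_p^p\,drdy\Big)^{1/p}\bigg\},
\end{equation}
where $c_{p,s}(E)=(\int_Ez^2d\nu)^{1/2}+(s\int_E|z|^pd\nu)^{1/p}$. For $s=0$, the second term of $c_{p,s}(E)$ is absent.

Fix a non-negative $k\in L^2(\bR)\cap L^\infty(\bR)$. We say that
\[
A=\sum_{n\ge0}\frac1{n!}I_n^s\big(z_1\cdots z_n\,a_n({\bf r},{\bf y})\big)
\]
is {\em dominated} if there is $x\in\bR$ such that $|a_n({\bf r},{\bf y})|\le\prod_{i=1}^nk(x-y_i)$ for all $n\ge0$. We denote by $A^{[K]}$ the same series with each $z_i$ replaced by $z_i1_{\{|z_i|\le K\}}$.

\begin{lemma}
\label{dom-lem}
Let $p\ge2$, and suppose that $m_p<\infty$ or $s=0$. Uniformly in $s$ and over dominated $A$,
\[
\|A\|_p\le C,\qquad \|A^{[K]}\|_{p+1}\le C_K,\qquad \lim_{K\to\infty}\|A-A^{[K]}\|_p=0.
\]
\end{lemma}

\begin{proof}
Suppose that $\|H(r',y)\|_p\le\beta(r')k(x-y)$. By \eqref{kunita} and H\"older's inequality, the integral of $z1_E(z)H$ up to time $r$ has $L^p$-norm at most $Cc_{p,s}(E)(\int_0^r\beta^p)^{1/p}$. By induction, the $n$-fold iterated integral of $a_n\prod_iz_i1_{E_i}(z_i)$ has norm at most
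\[
(t^n/n!)^{1/p}\prod_{i=1}^nCc_{p,s}(E_i).
\]
Summing over $n$ proves the first bound. The second follows in the same way, with $p+1$ in place of $p$ and $E_i=\{|z|\le K\}$. For the limit, write $1-\prod_i1_{\{|z_i|\le K\}}$ as a telescoping sum of $n$ products. Each product has one factor $1_{\{|z_i|>K\}}$, and $\sup_sc_{p,s}(\{|z|>K\})\to0$.
\end{proof}

\begin{lemma}
\label{pos-lem}
Suppose that $s=0$, or that $m_3<\infty$ and $\int z^3d\nu\ge0$. If $A,A',A''$ are dominated, and their coefficients $a_n,a_n',a_n''$ are non-negative, then $\bE[AA'A'']\ge0$.
\end{lemma}

\begin{proof}
The series converge in $L^3(\Omega)$, so we may assume that $A,A',A''$ are single multiple integrals. If one of them has order $0$, we use the isometry. Otherwise, they are the terminal values of martingales $A_r,A_r',A_r''$ with integrands $zH,zH',zH''$. By It\^o's formula,
\[
\bE[AA'A'']=m_2\int\bE[HH'A_r''+HA_r'H''+A_rH'H'']\,drdy+s\int z^3d\nu\int\bE[HH'H'']\,drdy.
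\]
We conclude by induction on the sum of the three orders.
\end{proof}

\section{Malliavin derivatives of the spatial integral}
\label{sec-der}

In this section we bound the derivatives of $F$ of all orders, for each noise $M^s$. For the first two derivatives and the L\'evy noise, estimates of this type were obtained in \cite{BS26} by another method. Put
\[
\k_R=1_{[-R,R]}*\k,\qquad k=G_t*\k=\tfrac12\k_t,\qquad b_n(y_1,\dots,y_n)=\int_{-R}^R\prod_{i=1}^nk(x-y_i)\,dx.
\]

\begin{lemma}
\label{det-lem}
We have $k\in L^2(\bR)\cap L^\infty(\bR)$, $\Gamma(2R)\le8\Gamma(R)$, $R^{-1/2}\les\rho_R\to0$, and
\[
\|\k_R\|_{L^2}^2\asymp\|b_1\|_{L^2}^2\asymp R\Gamma(R),\qquad \|b_1\|_{L^\infty}^2+\sup_x\int k(x-y)b_1(y)dy\les\Gamma(R).
\]
\end{lemma}

\begin{proof}
Covering an interval by shorter ones, we see that $\k_R\in L^2(\bR)$ and $\|\k_{2R}\|_{L^2}\le2\|\k_R\|_{L^2}$ for all $R>0$. Moreover, $\|\k_R\|_{L^2}^2=\int(2R-|x|)_+f(x)dx$ lies between $R\Gamma(R)$ and $2R\Gamma(2R)$. Hence
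\[
R\Gamma(R)\le\|\k_R\|_{L^2}^2\le4\|\k_{R/2}\|^2_{L^2}\le 4R\Gamma(R),
\]
and $\Gamma(2R)\le8\Gamma(R)$. Since $\k_R(y)\le\k_{2R}(y')$ for $|y-y'|\le R$, we get $2R\|\k_R\|_{L^\infty}^2\le\|\k_{2R}\|_{L^2}^2\le16R\Gamma(R)$. This proves the claim about $k$.

The bounds on the norms of $b_1$ follow, because $b_1=G_t*\k_R$ and $b_1\ge t\k_{R/2}$ for $R\ge2t$. Next, $1_{[-R,R]}\le R^{-1}1_{[-R,R]}*1_{[-R,R]}$. Therefore
\[
k*b_1=G_t*G_t*f*1_{[-R,R]}\le t^2R^{-1}\|\k_R*\k_R\|_{L^\infty}\le4t^2\Gamma(R).
\]
Finally, $\rho_R\asymp R^{-1}\|1_{[-R,R]}*k\|_{L^2}$. This tends to $0$ for every $k\in L^2(\bR)$, by Young's inequality and the density of $L^1\cap L^2$. The lower bound on $\rho_R$ holds since $\Gamma$ is positive and non-decreasing.
\end{proof}

The integrand in \eqref{mild} has $L^2(\Omega)$-norm at most $k(x-y)\sup_{x'}\|u(r,x')\|_2$. Hence Picard iteration gives a unique solution with bounded second moments on $[0,t]\times\bR$. As in \cite{BJ26,BS26}, the iterates are the partial sums of
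\[
u(t,x)=1+\sum_{n\ge1}\frac1{n!}I_n\big(z_1\cdots z_nf_n({\bf r},{\bf y};x)\big).
\]
Here $f_n$ is symmetric in the pairs $(r_i,y_i)$. For $r_1<\dots<r_n<r_{n+1}=t$ and $x_{n+1}=x$, it is given by
\begin{equation}
\label{fn}
f_n({\bf r},{\bf y};x)=\int_{\bR^n}\prod_{i=1}^nG_{r_{i+1}-r_i}(x_{i+1}-x_i)\,\k(x_i-y_i)\,dx_1\dots dx_n.
\end{equation}
The product of the $G$'s is at most $2^{-n}$, and it vanishes unless $|x_i-x|<t$ for all $i$. Hence
\begin{equation}
\label{domination}
0\le f_n({\bf r},{\bf y};x)\le\prod_{i=1}^nk(x-y_i).
\end{equation}

Let $g_n=\int_{-R}^Rf_n(\cdot\,;x)dx$, and define
\[
F_s=\frac1\sigma\sum_{n\ge1}\frac1{n!}I_n^s(z_1\cdots z_ng_n),\qquad s\in[0,1].
\]
Then $F_1=F$ and $\bE F_s^2=1$. The variable $F_0$ is the normalized spatial integral for (hAm) with Gaussian colored noise. We have $0\le g_n\le b_n$, and
\begin{gather}
\label{bn}
\|b_n\|_{L^2}^2=\int_{[-R,R]^2}\big((k*k)(x-x')\big)^ndxdx'\le\|k\|_{L^2}^{2n-2}\|b_1\|_{L^2}^2,\\
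\label{g1}
g_1(r,y)=(G_{t-r}*\k_R)(y)\ge(t-r)\k_{R/2}(y).
\end{gather}
Together with Lemma \ref{det-lem}, these relations give
\begin{equation}
\label{var}
\sigma^2\asymp R\Gamma(R),\qquad \cN(F)\les1.
\end{equation}
Setting $\psi=b_1/\sigma$, we also obtain, uniformly in $n\geq 1$,
\begin{equation}
\label{psi}
\|\psi\|_{L^2}\asymp1,\qquad\|\psi\|_{L^\infty}\les R^{-1/2},\qquad\int b_{n+1}({\bf y},y)\psi(y)dy\les\rho_R\,b_n({\bf y}).
\end{equation}

By \eqref{chaos}, $D^j_{\bx}F_s=z_1\cdots z_j\Psi_s^{(j)}({\bf r},{\bf y})$, where $\bE\Psi_s^{(j)}=g_j/\sigma$. We write $\Psi_s=\Psi_s^{(1)}$, $\widetilde\Psi_s=\Psi_s-g_1/\sigma$, and
\[
\widetilde\psi(y)=\sigma^{-1}\big(\|b_2(y,\cdot)\|_{L^2}+\|b_2(y,\cdot)\|_{L^\infty}\big).
\]

\begin{theorem}
\label{key-th}
Let $p\ge2$, and suppose that $m_p<\infty$ or $s=0$. Then, uniformly in $s$,
\[
\|\Psi_s^{(j)}({\bf r},{\bf y})\|_p\les b_j({\bf y})/\sigma,\qquad\|\widetilde\Psi_s(r,y)\|_p\les\widetilde\psi(y).
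\]
If $m_p<\infty$, then the families $|\Psi_s/\psi|^p$ and $|\widetilde\Psi_s/\widetilde\psi|^p$, indexed by $(R,s,r,y)$, are uniformly integrable (with $0/0=0$).
\end{theorem}

\begin{proof}
By \eqref{domination}, $\sigma\Psi_s^{(j)}=\int_{-R}^R\prod_{i=1}^jk(x-y_i)A_x\,dx$, where each $A_x$ is dominated. The first bound follows from Minkowski's inequality and Lemma \ref{dom-lem}.

Next, we write the multiple integrals as iterated ones. This gives $\widetilde\Psi_s(r,y)=\int z'H(r',y')\,dM^s$, where $\sigma H(r',y')=\int_{-R}^Rk(x-y)k(x-y')A'_x\,dx$ and each $A_x'$ is dominated. Thus $\|H(r',y')\|_p\les b_2(y,y')/\sigma$, and \eqref{kunita} gives the second bound.

We now repeat these arguments with the other two estimates of Lemma \ref{dom-lem}. They show that each of $\Psi_s/\psi$ and $\widetilde\Psi_s/\widetilde\psi$ is the sum of a variable with $L^{p+1}$-norm at most $C_K$ and a variable whose $L^p$-norm tends to $0$ uniformly as $K\to\infty$. This implies uniform integrability.
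\end{proof}

\section{Two approximation results}
\label{sec-tools}

The results of this section apply to general chaos expansions.

\subsection{Replacing the noise}

For a smooth function $h$, let
\[
\cR_h(x,w)=h(x+w)-h(x)-wh'(x)-\tfrac12w^2h''(x),\qquad\omega(w)=w^2\wedge|w|^3.
\]
Let $\cC$ be the set of functions whose derivatives of orders $1$ to $4$ are bounded by $1$. For $h\in\cC$, we have $|\cR_h(x,w)|\le\omega(w)$ and $|\partial_w\cR_h(x,w)|\les|w|\wedge w^2$. Consequently,
\begin{equation}
\label{R-pert}
|\cR_h(x,w+w')-\cR_h(x,w)|\les|w'|\,(|w|\wedge w^2)+\omega(w').
\end{equation}

\begin{proposition}
\label{interp}
Let $Y_s$ be given by \eqref{chaos}, with $\cN(Y)<\infty$. For $h\in\cC$ and $s\in[0,1]$,
\[
\bE h(Y_s)-\bE h(Y_0)=\int_0^s\int_{\bZ}\bE\,\cR_h(Y_{s'},D_\xi Y_{s'})\,\fm(d\xi)ds'.
\]
\end{proposition}

\begin{proof}
Suppose first that only finitely many $a_n$ are non-zero, and that they are off-diagonal step functions built on disjoint sets $E_1,\dots,E_m$ of finite measure. Then $Y_s=P(\zeta_1^s,\dots,\zeta_m^s)$, where the variables $\zeta_j^s=M^s(E_j)$ are independent and the polynomial $P$ is affine in each variable. Moreover, $D_\xi Y_s=\partial_jP$ for $\xi\in E_j$, and $D_\xi Y_s=0$ outside these sets. Differentiating the Poisson and Gaussian laws in $s$, we get
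\[
\frac d{ds}\bE\varphi(\zeta_j^s)=\fm(E_j)\,\bE\big[\varphi(\zeta^s_j+1)-\varphi(\zeta_j^s)-\varphi'(\zeta_j^s)-\tfrac12\varphi''(\zeta_j^s)\big].
\]
If $\varphi$ is $h\circ P$ as a function of the $j$-th variable, then the bracket equals $\cR_h(P,\partial_jP)$. Summing over $j$ proves the formula in this case.

Since $\fm$ has no atoms, such kernels are dense for the norm $(|a_0|^2+\cN^2)^{1/2}$. Convergence in this norm implies convergence of $Y_s$ in $L^2(\Omega)$ and of $DY_s$ in $L^2(\Omega;\cH)$, uniformly in $s$. We can pass to the limit by dominated convergence, because
\[
|\cR_h(x,w)-\cR_h(x',w')|\les w^2(1\wedge|x-x'|)+(|w|+|w'|)|w-w'|.\qedhere
\]
\end{proof}

\subsection{Extracting a Gaussian component}

\begin{proposition}
\label{extract}
Let $F=\sum_{n\ge1}I_n(a_n)/n!$ be any variable with $\bE F^2=1$ and $\cN(F)\le C_0$. Let $\|\eta\|=1$, $|\eta|\le1$ and $U=I_1(\eta)$, and assume that $c:=\bE[FU]\ge1/C_0$. Put $Y=F-cU$, and let $Z$ be independent of $N$. The constants $C$ below depend only on $C_0$.

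a) For $d\in\{d_W,d_K\}$,
\[
d(F,Y+cZ)\le C\big(\|\langle\eta,DY\rangle\|_1+\|\eta\|_\infty\big).
\]

b) Let $\partial$ be the derivative in one of the variables $r,y$, and let $J$ be a compact interval in the range of this variable. Suppose that $\eta=\partial v$, where $v\in\cH$ is bounded and, in this variable, is smooth and supported in the interior of $J$. Suppose also that the weak derivatives $\partial a_n$ in the first argument exist on $J$, and that
\[
S^2:=\|\partial\eta\|^2+\sum_{n\ge1}\frac{n^2\|1_J\,\partial a_n\|^2}{n!}<\infty.
\]
Then
\[
d_{TV}(F,Y+cZ)\le C\big(\|\langle\eta,DY\rangle\|_1+\|v\|_\infty S\big).
\]
\end{proposition}

\begin{proof}
It is enough to consider smooth $h$ with bounded derivatives. We take $|h'|\le1$ for $d_W$, $h$ non-increasing with values in $[0,1]$ for $d_K$, and $|h|\le1$ for $d_{TV}$. Let $Q$ be the function given by Lemma \ref{stein-lem}. Then
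\begin{equation}
\label{stein-id}
\bE h(F)-\bE h(Y+cZ)=\bE\,\partial_2Q(Y,U)-\bE[UQ(Y,U)].
\end{equation}
By duality,
\begin{equation}
\label{dual}
\bE[UQ(Y,U)]=\int\eta(\xi)\,\bE\big[Q(Y+D_\xi Y,U+\eta(\xi))-Q(Y,U)\big]\fm(d\xi).
\end{equation}

a) Write the last bracket as $\partial_1Q(Y,U)D_\xi Y+\partial_2Q(Y,U)\eta(\xi)+{\rm Rem}(\xi)$. Since $\|\eta\|=1$, the second term cancels the first term on the right of \eqref{stein-id}. As $\partial_1Q$ is bounded, it remains to show that $\bE\int|\eta|\,|{\rm Rem}|\,d\fm\le C\|\eta\|_\infty$.

For $d_W$, Lemma \ref{stein-lem}.(ii) gives $|{\rm Rem}|\le C(|DY|+|\eta|)^2$, which is enough.

For $d_K$, we use Lemma \ref{stein-lem}.(i) and the identity $DY+c\eta=DF$. We get
\[
|{\rm Rem}|\le\frac{|DF|}c\int_0^1|h(F+aDF)-h(F)|\,da+C(1+|U|)(|DY|+|\eta|)^2.
\]
By \eqref{prod}, the second term contributes at most $C\|\eta\|_\infty$. Since $h$ is non-increasing, the first term is at most $-c^{-1}DF\cdot D(h(F))$. By duality and \eqref{skor},
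\[
-\bE\int|\eta|\,DF\cdot D(h(F))\,d\fm=-\bE\big[h(F)\,\delta(|\eta|DF)\big]\le\|\eta\|_\infty\cN(F).
\]

b) For almost every value of the other two variables, $D_\xi Y$ is an absolutely continuous function on $J$ with values in $L^2(\Omega)$. Hence we may integrate by parts in \eqref{dual}. Put $Q_i=\partial_iQ(Y,U)$, $w_1=-v\,\partial DY$ and $w_2=-v\,\partial\eta$. By Lemma \ref{stein-lem}, the $Q_i$ are bounded by $C$ and belong to ${\rm dom}(D)$. We obtain
\[
\bE[UQ(Y,U)]=\sum_{i=1}^2\bE\int w_i(\xi)(Q_i+D_\xi Q_i)\,\fm(d\xi)=\sum_{i=1}^2\bE\Big[Q_i\Big(\int w_i\,d\fm+\delta(w_i)\Big)\Big].
\]
Another integration by parts gives $\int w_1d\fm=\langle\eta,DY\rangle$ and $\int w_2d\fm=1$. By \eqref{skor}, $\|\delta(w_i)\|_2\le2\|v\|_\infty S$. The conclusion follows from \eqref{stein-id}.
\end{proof}

\section{Proofs of the main results}
\label{sec-proofs}

We return to $F=F_R(t)/\sigma$, and we put $\phi_s(\theta)=\bE e^{i\theta F_s}$.

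\subsection{The Gaussian model}

\begin{proposition}
\label{gauss-prop}
a) Let $|\eta(\xi)|\les|z|\psi(y)$, $|c|\le1$ and $Y_0=F_0-cI_1^0(\eta)$. Then $|\bE h(Y_0)-\bE h(\|Y_0\|_2Z)|\les\rho_R$ for $h\in\cC$.

b) Let $\gamma_R=\bE F_0^3$. Then $\gamma_R\asymp\rho_R$ and, uniformly for $|\theta|\le2$,
\[
\phi_0(\theta)=\exp\big(-\theta^2/2-i\gamma_R\theta^3/6\big)+O(\rho_R^2).
\]
\end{proposition}

\begin{proof}
Let $B_j(\bx)=|z_1\cdots z_j|\,b_j({\bf y})/\sigma$. By Theorem \ref{key-th}, $\|D^j_{\bx}F_0\|_q\les B_j(\bx)$ for all $j$ and $q$, and the same holds for $Y_0$. By \eqref{bn}, both variables are Malliavin smooth. By \eqref{psi},
\begin{equation}
\label{schur}
\|B_1\|\les1,\qquad\int B_{j+1}(\cdot,\xi)B_1(\xi)\fm(d\xi)\les\rho_RB_j.
\end{equation}

Let $T_1=T(F_0,F_0)$ and $T_2=T(F_0,T_1)$. We apply the Leibniz rule, the inequalities of Minkowski and H\"older, and then \eqref{gauss-facts} and \eqref{schur}. This gives
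\begin{align*}
\|D_\xi T_1\|_4&\les\int B_2(\xi,\xi')B_1(\xi')\fm(d\xi')\les\rho_RB_1(\xi),\\
\|D^2_{\xi,\xi'}T_1\|_4&\les\rho_RB_2(\xi,\xi')+\int B_2(\xi,\xi'')B_2(\xi',\xi'')\fm(d\xi''),\\
\|D_\xi T_2\|_2&\les\int\Big(B_2(\xi,\xi')\|D_{\xi'}T_1\|_4+B_1(\xi')\|D^2_{\xi,\xi'}T_1\|_4\Big)\fm(d\xi')\les\rho_R^2B_1(\xi).
\end{align*}
By the Poincar\'e inequality, ${\rm Var}(T_1)\les\rho_R^2$ and ${\rm Var}(T_2)\les\rho_R^4$. The first estimate also holds for $T(Y_0,Y_0)$, so part a) follows from \eqref{smart}.

By \eqref{gauss-facts}, $\bE T_1=1$ and $\gamma_R=2\bE[F_0T_1]=2\bE T_2$. In particular, $|\gamma_R|\les\rho_R$. Two more applications of \eqref{gauss-facts} give
\[
\phi_0'(\theta)=-\theta\,\bE[T_1e^{i\theta F_0}]=-\theta\phi_0(\theta)-i\theta^2\bE[T_2e^{i\theta F_0}]=-\big(\theta+i\gamma_R\theta^2/2\big)\phi_0(\theta)+O(\rho_R^2).
\]
Solving this equation gives the expansion of $\phi_0$.

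It remains to bound $\gamma_R$ from below. By Lemma \ref{pos-lem}, all terms in the expansion of $\bE F_0^3$ are non-negative. Keeping those of orders $(1,1,2)$, we get
\[
\gamma_R\ge3m_2^2\sigma^{-3}\int g_2\,(g_1\otimes g_1)\,d{\bf r}\,d{\bf y}.
\]
By \eqref{g1}, $(g_1(r,\cdot)*\k)(x')\ge(t-r)\Gamma(R/4)$ for $|x'|\le R/4$. We insert \eqref{fn} and keep only $|x|\le R/8$. This shows that $\gamma_R\ges\sigma^{-3}R\,\Gamma(R/4)^2\ges\rho_R$.
\end{proof}

\subsection{Quantitative CLT}

The next result reduces all the distances to smooth test functions.

\begin{proposition}
\label{reduce}
There are $c\in(0,1]$ and $\eta\in\cH$, with $\|\eta\|=1$ and $\|\eta\|_\infty\les R^{-1/2}$, such that $Y_s=F_s-cI_1^s(\eta)$ satisfies
\[
d_R\les\rho_R+\sup_{h\in\cC}\sup_{s\in[0,1]}\Big|\int\bE\,\cR_h(Y_s,z\Psi_s-c\eta)\,d\fm\Big|.
\]
\end{proposition}

\begin{proof}
{\em Step 1.} (choice of $\eta$) Let $\chi(z)=z1_{\{|z|\le K_0\}}$, where $K_0$ is such that $\int\chi^2d\nu>0$. Fix a non-zero $v_0\ge0$ in $C_c^\infty(0,t)$. Take $\eta=\partial_rv$, where $v$ is the positive multiple of $\chi(z)v_0(r)\psi(y)$ for which $\|\eta\|=1$. Then
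\begin{equation}
\label{eta}
|\eta(\xi)|\les|\chi(z)|\psi(y)\les R^{-1/2}.
\end{equation}
We have $-\partial_rg_1(r,y)=\frac12\big(\k_R(y+t-r)+\k_R(y-t+r)\big)\ge\k_{R/2}(y)$. Hence
\[
c:=\bE[FI_1(\eta)]=-\frac1\sigma\int v\,z\,\partial_rg_1\,d\fm\ges\frac1{\sigma^2}\int b_1\k_{R/2}\,dy\ges1.
\]
The variable $\langle\eta,DY\rangle=\langle\eta,DF\rangle-c$ is centered. By \eqref{eta} and \eqref{psi}, its $n$-th kernel is bounded by $C\rho_R|z_1\cdots z_n|b_n/\sigma$. So \eqref{bn} gives $\|\langle\eta,DY\rangle\|_2\les\rho_R$. By Proposition \ref{extract}.a), and since $d_{FM}\le d_W$,
\begin{equation}
\label{FY}
{\rm dist}(F,Y+cZ)\les\rho_R
\end{equation}
holds for $d_{FM}$, $d_W$ and $d_K$.

\medskip
{\em Step 2.} (total variation, $\k\in L^2(\bR)$) We keep the same $v$. Setting $w_i=x_i-x$ in \eqref{fn}, we write
\[
g_n({\bf r},\cdot)=\int\pi_{\bf r}({\bf w})\Phi_{\bf w}\,d{\bf w},\qquad\Phi_{\bf w}({\bf y})=\int_{-R}^R\prod_{i=1}^n\k(x+w_i-y_i)dx,
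\]
where $\pi_{\bf r}$ is the product of the $G$'s, arranged according to the order of the $r_i$. As in \eqref{bn}, $\|\Phi_{\bf w}\|_{L^2}\le\|\k\|_{L^2}^{n-1}\|\k_R\|_{L^2}$.

Note that $\|G_a\|_{L^1}=a$ and $\|G_a-G_{a'}\|_{L^1}=|a-a'|$. Therefore the map $r_1\mapsto\pi_{\bf r}\in L^1(\bR^n)$ is $2t^{n-1}$-Lipschitz on each of the intervals into which $r_2,\dots,r_n$ divide $[0,t]$, and it tends to $0$ at these points. So it is Lipschitz on $[0,t]$, and $\|\partial_{r_1}g_n({\bf r},\cdot)\|_{L^2}\le C^n\sigma$. Thus Proposition \ref{extract}.b) applies with $S\les1$ and $\|v\|_\infty\les R^{-1/2}$. This proves \eqref{FY} for $d_{TV}$.

\medskip
{\em Step 3.} (total variation, Riesz case) Here we use the jumps located in $J=[2R,3R]$. Fix a non-zero $v_1\ge0$ in $C_c^\infty(2,3)$. Take $\eta=\partial_yv$, where $v$ is the positive multiple of $\chi(z)\sqrt R\,v_1(y/R)$ for which $\|\eta\|=1$. On $J$ we have $\psi\asymp R^{-1/2}$ and $-\partial_yg_1\ges(t-r)R^{\alpha/2-1}$. Hence \eqref{eta} and $c\ges1$ still hold, and so does $\|\langle\eta,DY\rangle\|_2\les\rho_R$.

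For $|x|\le R+t$ and $y\in J$, we have $|\partial_y\k(x-y)|\le2R^{-1}\k(x-y)$. So $|\partial_{y_1}g_n|\le2R^{-1}g_n$ for $y_1\in J$. Thus $S\les R^{-1}$ and $\|v\|_\infty\les\sqrt R$, and Proposition \ref{extract}.b) again gives \eqref{FY} for $d_{TV}$.

\medskip
{\em Step 4.} (conclusion) Let $h$ be a test function for ${\rm dist}$, and put $h_c(x)=\bE h(x+cZ)$. Since $c\ges1$, we have $h_c/C\in\cC$ for a constant $C$. Since $\bE Y_0^2=1-c^2$,
\[
\bE h(Y+cZ)-\bE h(Z)=\big[\bE h_c(Y_1)-\bE h_c(Y_0)\big]+\big[\bE h_c(Y_0)-\bE h_c(\|Y_0\|_2Z)\big].
\]
We apply Proposition \ref{interp} to the first bracket and Proposition \ref{gauss-prop}.a) to the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{QCLT}]
The claims about $\sigma$ and $\rho_R$ follow from \eqref{var} and Lemma \ref{det-lem}. We have $\omega(w+w')\les\omega(w)+\omega(w')$ and $\int\omega(c\eta)d\fm\le\|\eta\|_\infty\les\rho_R$. So Proposition \ref{reduce} gives
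\[
d_R\les\rho_R+\ell_R,\qquad\ell_R:=\sup_s\int\bE\,\omega(z\Psi_s)\,d\fm.
\]
If $m_p<\infty$ with $p\in[2,3]$, we use $\omega(w)\le|w|^p$. By Theorem \ref{key-th} and \eqref{psi},
\begin{equation}
\label{ell}
\ell_R\les\|\psi\|_{L^p}^p\les R^{1-p/2}.
\end{equation}
If we only know that $m_2<\infty$, we put $A=\Psi_s/\psi$. Then
\begin{equation}
\label{ui}
\ell_R\les\int z^2\sup_{s,r,y}\bE\big[A^2\,(1\wedge|zA|R^{-1/2})\big]\nu(dz).
\end{equation}
This tends to $0$, by the uniform integrability of $A^2$ and dominated convergence.
\end{proof}

\subsection{Lower bounds}

If $\varpi\in C_c^\infty(\bR)$, then its Fourier transform is bounded and Lipschitz, and has an integrable derivative. Hence, for each of the four distances,
\begin{equation}
\label{test}
\Big|\int\varpi(\theta)\big(\phi_1(\theta)-e^{-\theta^2/2}\big)d\theta\Big|\le C_\varpi\,d_R.
\end{equation}

\begin{proof}[Proof of Theorem \ref{low-th}.a)]
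The upper bound follows from Theorem \ref{QCLT}. Note that $\Gamma(R)\to\infty$ if $\k\notin L^1(\bR)$, so that $R^{-1/2}=o(\rho_R)$. By \eqref{test}, it is enough to find a fixed interval on which ${\rm Im}\,\phi_1\le-c_0\rho_R$, for some $c_0>0$. By Proposition \ref{gauss-prop}.b), there is $c_1>0$ such that
\begin{equation}
\label{im0}
{\rm Im}\,\phi_0(\theta)\le-c_1\theta^3\rho_R+C\rho_R^2,\qquad 0\le\theta\le2.
\end{equation}

In case (i), Proposition \ref{interp} and \eqref{ell} give $\phi_1-\phi_0=o(\rho_R)$ on $[1,2]$, and we are done.

In case (ii), take $h(x)=\sin(\theta x)$ with $0<\theta\le1$. By Taylor's formula,
\[
\cR_h(x,w)\le-\theta^3w^3/6+\theta^3|w|^3\big(1\wedge(\theta|x|+\theta|w|)\big).
\]
By Lemma \ref{pos-lem}, $\int\bE(z\Psi_s)^3d\fm\ge0$. With $A=\Psi_s/\psi$, Proposition \ref{interp} gives
\[
{\rm Im}(\phi_1-\phi_0)(\theta)\le\theta^3\|\psi\|_{L^3}^3\int|z|^3\sup_{R,s,r,y}\bE\big[|A|^3\big(1\wedge(\theta|F_s|+\theta|zA|)\big)\big]\nu(dz).
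\]
The variables $|A|^3$ are uniformly integrable and $\bE F_s^2=1$, so the integral tends to $0$ as $\theta\to0$. Also, $\|\psi\|_{L^3}^3\les R^{-1/2}\les\rho_R$. In view of \eqref{im0}, the interval $[\theta_0,2\theta_0]$ has the required property if $\theta_0$ is small.
\end{proof}

The remaining lower bounds come from large jumps. Put
\[
\nu_n(x)=\nu^{\otimes n}\big(\{|z_1|>1,\dots,|z_n|>1,\ |z_1\cdots z_n|>x\}\big).
\]

\begin{lemma}
\label{jump-lem}
For every $n\ge2$, there are $c_n,C_n>0$ such that
\[
d_R\ge c_nR\,\nu_n(C_n\sigma\log R)-R^{-2}.
\]
If $\k\in L^1(\bR)$, and in the Riesz case, we also have $d_R\ge c_1R\,\nu_1(C_1\sqrt R\log R)-R^{-2}$.
\end{lemma}

\begin{proof}
Let $\ell=t/(2n+1)$. Let $x_R=C_n\sigma\log R$ if $n\ge2$, and $x_R=C_1\sqrt R\log R$ if $n=1$. Define $\cA\subset\bZ^n$ by the conditions
\[
r_i\in[(2i-1)\ell,2i\ell],\quad|y_1|\le R/4,\quad|y_i-y_1|\le\ell/4,\quad|z_i|>1,\quad|z_1\cdots z_n|>x_R.
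\]
Its measure $q$ satisfies $q\asymp R\nu_n(x_R)\le Rm_2^n/x_R^2\to0$.

\medskip
{\em Step 1.} (the derivative is large on $\cA$) Choose an interval $I$ of length $\ell/4$ with $\int_I\k>0$. Restricting \eqref{fn} to $x_i\in y_i+I$, we see that $g_n\ges1$ on $\cA$. For $n\ge2$, we also have $b_n\le\int k^n<\infty$. For $n=1$, in the two cases of the statement, $g_1\asymp b_1\asymp\sigma/\sqrt R$ on $\cA$. So, by Theorem \ref{key-th}, $\|\Psi^{(n)}\|_2\les\bE\Psi^{(n)}$ on $\cA$.

Put $a=1+\log R$. If $C_n$ is large, the Paley-Zygmund inequality gives $c_0>0$ such that
\[
\bP(|D^n_{\bx}F|>2^na)\ge c_0\qquad\mbox{for }\bx\in\cA.
\]

{\em Step 2.} (the tail of $F$) The variable $D^n_{\bx}F$ is an alternating sum of the $2^n$ variables $F(N+\sum_{i\in S}\delta_{\xi_i})$, $S\subset\{1,\dots,n\}$. Let $w_S$ be the function obtained by integrating $1_\cA$ over the variables $\xi_i$ with $i\notin S$. Let $V_S$ be the sum of $w_S$ over all $S$-tuples of points of $N$, with $V_\emptyset=q$. By the Mecke formula,
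\[
c_0q\le\sum_S\int_\cA\bP\Big(\Big|F\Big(N+\sum_{i\in S}\delta_{\xi_i}\Big)\Big|>a\Big)\fm^n(d\bx)=\sum_S\bE\big[V_S1_{\{|F|>a\}}\big].
\]
Each $w_S$ is bounded by a constant and has integral $q$. The time windows are disjoint, so the Mecke formula also gives $\bE V_S^2=\sum_{S'\subset S}\int w_{S'}^2\les q$. By the Cauchy-Schwarz inequality, $\bP(|F|>a)\ges q$.

Finally, we use the test function $h(x)=1\wedge(|x|-\log R)_+$. For each of the four distances, it gives $2d_R\ge\bP(|F|>a)-\bP(|Z|>\log R)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{low-th}.b) and c)]
If $d_R=O(R^{1-p/2})$, then Lemma \ref{jump-lem} with $n=1$ gives $\nu(|z|>x)\les x^{-p}(\log x)^p$ for large $x$. This proves b).

Under the hypothesis of c), the tail of $\nu$ dominates a multiple of the Pareto tail $x^{-p}$. We use this in each of the $n$ variables. The logarithm of a product of $n$ independent Pareto variables has a Gamma law, so $\nu_n(x)\ges x^{-p}(\log x)^{n-1}$. Since $\sigma\asymp\sqrt R$, Lemma \ref{jump-lem} gives $d_R\ges R^{1-p/2}(\log R)^{n-1-p}$ for every $n\ge2$.
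\end{proof}

\subsection{The Riesz case}

In this case $\Psi_s$ is close to its mean, which makes the formula of Proposition \ref{interp} explicit. For $j=3,4$, let
\[
\Lambda_j=\int z^2\big(1\wedge|z|R^{-1/2}\big)^{j-2}\nu(dz).
\]
Then $\Delta_R=\Lambda_4+R^{-1/2}|\tau_R|\le2\Lambda_3\to0$. We also set
\[
\beta_R=R^{-\alpha}\int_0^R(1+x)^{2\alpha-2}dx,\qquad\e_R=\sqrt{\beta_R}\,\Lambda_3+\sup_s\int\bE\,\omega(z\widetilde\Psi_s)\,d\fm.
\]
Note that $\beta_R\les R^{-\alpha}+R^{\alpha-1}\log R$, and that $\beta_R\asymp R^{-\alpha}$ if $\alpha<1/2$.

\begin{lemma}
\label{eps-lem}
a) We have $\widetilde\psi\les\sqrt{\beta_R}\,\psi$.

b) If $m_p<\infty$ for some $p\in[2,3]$, then $\e_R\les\sqrt{\beta_R}\,R^{1-p/2}$.

c) If $\alpha\ge1/3$, then $\e_R=o(\rho_R+\Lambda_4)$.
\end{lemma}

\begin{proof}
a) We have $k(x)\asymp(1+|x|)^{\alpha/2-1}$ and $(k*k)(x)\les(1+|x|)^{\alpha-1}$. For $|y|\le2R$, we have $b_1(y)\ges R^{\alpha/2}$. On the other hand, $b_2\le\|k\|_{L^2}^2\les(R^\alpha\beta_R)^{1/2}$ and
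\[
\|b_2(y,\cdot)\|_{L^2}^2=\int_{[-R,R]^2}k(x-y)k(x'-y)(k*k)(x-x')\,dxdx'\le\int_{-2R}^{2R}(k*k)^2\les R^\alpha\beta_R.
\]
For $|y|>2R$ and $|x|\le R$, we have $k(x-y)\les b_1(y)/R$. Hence $b_2(y,y')\les b_1(y)b_1(y')/R$, and $\widetilde\psi(y)\les\rho_R\psi(y)\les\sqrt{\beta_R}\,\psi(y)$.

b) We have $\Lambda_3\le m_pR^{1-p/2}$. By a) and Theorem \ref{key-th}, the second term of $\e_R$ is $O(\beta_R^{p/2}R^{1-p/2})$, as in \eqref{ell}.

c) Here $\beta_R\les\rho_R$. The argument used for \eqref{ui}, applied to $\widetilde\Psi_s/\widetilde\psi$, shows that the second term of $\e_R$ is $o(\beta_R)$. For every $K$, the Cauchy-Schwarz inequality gives
\[
\Lambda_3\le m_2KR^{-1/2}+\Big(\Lambda_4\int_{|z|>K}z^2d\nu\Big)^{1/2}.
\]
Thus $\sqrt{\beta_R}\,\Lambda_3\les K\sqrt{\rho_R/R}+(\int_{|z|>K}z^2d\nu)^{1/2}(\rho_R+\Lambda_4)$. We let $R\to\infty$, and then $K\to\infty$.
\end{proof}

Put $w(\xi)=zg_1(r,y)/\sigma$ and $\lambda_R=\sigma^{-3}\int g_1^3\,drdy$. We have $g_1/\sigma\le\psi$ everywhere, and $g_1/\sigma\ges R^{-1/2}$ on $[0,t/2]\times[-R/4,R/4]$. Hence $\lambda_R\asymp R^{-1/2}$, and
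\begin{equation}
\label{w-mom}
\int_{|z|\le\sqrt R}w^3d\fm=\lambda_R\tau_R,\qquad\int w^2\wedge w^4\,d\fm\asymp\int_{|z|\le\sqrt R}w^4d\fm+\int_{|z|>\sqrt R}w^2d\fm\asymp\Lambda_4.
\end{equation}

\begin{proposition}
\label{two-sided}
In the Riesz case,
\begin{gather}
\label{up}
d_R\les\rho_R+\Delta_R+\e_R,\\
\label{down}
\Lambda_4+|\gamma_R+\lambda_R\tau_R|\les d_R+\e_R+\rho_R^2.
\end{gather}
\end{proposition}

\begin{proof}
Recall that $z\Psi_s=w+z\widetilde\Psi_s$. By Theorem \ref{key-th} and Lemma \ref{eps-lem}.a),
\begin{equation}
\label{err}
\int\bE\big[|z\widetilde\Psi_s|\,(|w|\wedge w^2)+\omega(z\widetilde\Psi_s)\big]d\fm\les\e_R.
\end{equation}

{\em Upper bound.} By \eqref{R-pert} and \eqref{err}, we may replace $z\Psi_s-c\eta$ by $w$ in Proposition \ref{reduce}, at a cost of $O(\e_R+\|\eta\|_\infty)$. For $|z|\le\sqrt R$, we use $|\cR_h(x,w)-h'''(x)w^3/6|\le w^4$. For $|z|>\sqrt R$, we use $|\cR_h(x,w)|\le w^2$. Since $w$ is deterministic, \eqref{w-mom} gives
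\[
\Big|\int\bE\,\cR_h(Y_s,w)\,d\fm\Big|\les\lambda_R|\tau_R|+\Lambda_4\les\Delta_R.
\]
This proves \eqref{up}.

\medskip
{\em Lower bound.} Let $\theta\in[1,2]$, and put
\[
\cE(x)=e^{ix}-1-ix+x^2/2,\qquad\Theta(\theta)=\int\cE(\theta w)\,d\fm.
\]
For $h(x)=e^{i\theta x}$, we have $\cR_h(x,w)=e^{i\theta x}\cE(\theta w)$. By Proposition \ref{interp}, \eqref{R-pert} and \eqref{err},
\[
\phi_s(\theta)=\phi_0(\theta)+\Theta(\theta)\int_0^s\phi_{s'}(\theta)ds'+O(\e_R),
\]
uniformly in $s$. As $\Theta$ is bounded, Gronwall's lemma gives $\phi_1=e^\Theta\phi_0+O(\e_R)$. By Proposition \ref{gauss-prop}.b),
\[
\phi_1(\theta)=e^{-\theta^2/2+\Xi(\theta)}+O(\e_R+\rho_R^2),\qquad\Xi(\theta):=\Theta(\theta)-i\gamma_R\theta^3/6.
\]
We have ${\rm Re}\,\cE(x)\asymp x^2\wedge x^4$, $|{\rm Im}\,\cE(x)|\le x^2$ and $|{\rm Im}\,\cE(x)+x^3/6|\le x^4$. So, with $s_R=\gamma_R+\lambda_R\tau_R$, relation \eqref{w-mom} gives
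\[
{\rm Re}\,\Xi(\theta)\asymp\Lambda_4,\qquad{\rm Im}\,\Xi(\theta)=-s_R\theta^3/6+O(\Lambda_4).
\]
Since $\Lambda_4+|s_R|\to0$, it follows that
\[
\phi_1(\theta)-e^{-\theta^2/2}=e^{-\theta^2/2}\,\Xi(\theta)+O(\e_R'),\qquad\e_R':=(\Lambda_4+|s_R|)^2+\e_R+\rho_R^2.
\]
We apply \eqref{test} with a non-zero $\varpi\ge0$ supported in $[1,2]$. The real part gives $\Lambda_4\les d_R+\e_R'$. The imaginary part gives $|s_R|\les d_R+\Lambda_4+\e_R'$. Combining the two and absorbing the square, we obtain \eqref{down}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{riesz-th}]
a) Each of the two conditions implies that $m_q<\infty$ for all $q\in[2,p)$. For the condition on $d_R$, this is Theorem \ref{low-th}.b). Taking $q$ close to $p$ in Lemma \ref{eps-lem}.b), we get $\e_R=o(R^{1-p/2})$. Note also that $\rho_R\les R^{1-p/2}$, since $p\le3-\alpha$.

If $\nu(|z|>x)=O(x^{-p})$, then an integration by parts gives $\Lambda_3\les R^{1-p/2}$, because $2<p<3$. So \eqref{up} gives $d_R\les R^{1-p/2}$. Conversely, if $d_R\les R^{1-p/2}$, then \eqref{down} gives $R\,\nu(|z|>\sqrt R)\le\Lambda_4\les R^{1-p/2}$.

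Now let $p=3-\alpha$. If $\nu(|z|>x)=o(x^{-p})$, then $\Lambda_3=o(\rho_R)$, and hence $\lambda_R\tau_R=o(\rho_R)$. Since $\gamma_R\asymp\rho_R$, relations \eqref{up} and \eqref{down} give $d_R\asymp\rho_R$. If we had $d_R=o(\rho_R)$, then \eqref{down} would give $\Lambda_4=o(\rho_R)$. This implies $\nu(|z|>x)=o(x^{-p})$, and so $d_R\asymp\rho_R$, a contradiction.

\medskip
b) We claim that $\e_R=o(\rho_R+\Lambda_4)$. For $\alpha\ge1/3$, this is Lemma \ref{eps-lem}.c). For $\alpha<1/3$, we may assume that $3-2\alpha<p\le3$, and Lemma \ref{eps-lem}.b) gives $\e_R\les R^{1-(p+\alpha)/2}=o(\rho_R)$.

Hence \eqref{up} gives $d_R\les\Delta_R+\rho_R$. Since $\gamma_R\asymp\rho_R$ and $\lambda_R\asymp R^{-1/2}$, relation \eqref{down} gives $\Delta_R\les d_R+\rho_R$. If $\tau_R\ge0$, the left side of \eqref{down} is of order $\Delta_R+\rho_R$, and therefore $\Delta_R+\rho_R\les d_R$.

\medskip
c) Let $R_1=3$, $R_{j+1}=e^{2R_j}$ and $z_j=R_j^{(1+\alpha)/4}\log R_j$. Define
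\[
\nu=\sum_{j\ge1}\frac{\delta_{z_j}+\delta_{-z_j}}{2z_j^2\log R_j}.
\]
Then $m_2=\sum_j1/\log R_j<\infty$ and $\sum_{i>j}1/\log R_i\le1/R_j$. For $R=R_j$, it follows that
\[
\Delta_R=\Lambda_4\le\frac{1+m_2z_j^2}R\les R^{-(1-\alpha)/2}(\log R)^2.
\]
On the other hand, $z_j^2>C_2\sigma\log R$ for large $j$. So Lemma \ref{jump-lem} with $n=2$ gives
\[
d_R\ge c_2R\,(z_j^2\log R)^{-2}-R^{-2}\ges R^{-\alpha}(\log R)^{-6}.
\]
This proves the claim, since $\alpha<(1-\alpha)/2$.
\end{proof}

\appendix

\section{Stein's equation with a parameter}
\label{appA}

The following lemma was used in the proof of Proposition \ref{extract}.

\begin{lemma}
\label{stein-lem}
Let $c\in[c_0,1]$, where $c_0>0$, and let $h$ be smooth, with bounded derivatives of all positive orders. There is a smooth function $Q$ on $\bR^2$ such that
\[
\partial_2Q(x_1,x_2)-x_2Q(x_1,x_2)=h(x_1+cx_2)-\bE h(x_1+cZ),
\]
and the following hold, with $C$ depending only on $c_0$.
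\begin{itemize}
\item[(i)] If $|h|\le1$, then $\nabla Q=h(x_1+cx_2)\,(1/c,1)+(q_1/c,q_2)$, where $|q_i|\le C$ and $|\nabla q_i|\le C(1+|x_2|)$.
\item[(ii)] If $|h'|\le1$, then $|\nabla Q|+|\nabla^2Q|\le C$.
\end{itemize}
\end{lemma}

\begin{proof}
For a function $H$ of polynomial growth, let
\[
\cS H(x)=e^{x^2/2}\int_{-\infty}^x\big(H(a)-\bE H(Z)\big)e^{-a^2/2}da=-e^{x^2/2}\int_x^\infty\big(H(a)-\bE H(Z)\big)e^{-a^2/2}da.
\]
Then $(\cS H)'=x\cS H+H-\bE H(Z)$. Integration by parts gives $\cS(H')=H+\cS(aH)$, where $aH$ stands for the function $a\mapsto aH(a)$. If $|H(a)|\le(1+|a|)^j$ with $j\in\{0,1,2\}$, then
\begin{equation}
\label{mills}
|\cS H(x)|\le C(1+|x|)^{j-1}.
\end{equation}
This follows from the first formula for $x\le0$, and from the second for $x\ge0$.

We take $H(a)=h(x_1+ca)$ and $Q(x_1,x_2)=\cS H(x_2)$. Note that $c\,\partial_1H=H'$.

(i) The formula for $\nabla Q$ holds with $q_1=\cS(aH)(x_2)$ and $q_2=x_2Q-\bE H(Z)$. Both are bounded, by \eqref{mills}, and so are $Q$ and $\nabla Q$. The bound on $\nabla q_i$ follows from \eqref{mills} and the identities
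\begin{align*}
c\,\partial_1q_1&=x_2H(x_2)+\cS(a^2H)(x_2)-Q,&\partial_2q_1&=x_2q_1+x_2H(x_2)-\bE[ZH(Z)],\\
c\,\partial_1q_2&=cx_2\,\partial_1Q-\bE[ZH(Z)],&\partial_2q_2&=Q+x_2\,\partial_2Q.
\end{align*}

(ii) The function $\partial_1Q$ is the solution associated with the bounded function $h'$. By the proof of (i), it is bounded and has a bounded gradient. The bounds on $\partial_2Q$ and $\partial_2^2Q$ are the classical estimates $\|(\cS H)'\|_\infty\le\|H'\|_\infty$ and $\|(\cS H)''\|_\infty\le2\|H'\|_\infty$; see Lemma 2.4 of \cite{CGS11}.
\end{proof}

\end{document}
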